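\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On Talagrand's Convexity Problem for Invariant Matrix Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Talagrand's convexity problem asks whether a bounded number of Minkowski additions turns any set of large measure into a set containing a large convex set. It was recently solved for Gaussian measures. We give a positive answer, with a dimension-free number of summands, for all symmetric, orthogonally invariant, log-concave ensembles of boundedly many matrices, and for Haar measure on the orthogonal and unitary groups in high dimension. In particular, the answer is positive for the unit ball of every unitarily invariant norm. If differences are allowed, the measure need not be symmetric and the set may have any fixed positive measure.
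\end{abstract}

\maketitle

\section{Introduction}

The convexity problem goes back to Talagrand~\cite{Tal95,Tal10}, who asked whether convexity can be created in a number of steps that does not depend on the dimension. Write $A^{(q)}=A+\dots+A$ for the $q$-fold Minkowski sum of a set~$A$. Given a family of probability measures~$\mu$, the question is whether a single integer~$q$ satisfies
\begin{align}\label{eq:problem}
  \mu(A)\ge 2/3\quad\Longrightarrow\quad A^{(q)}\text{ contains a convex set $C$ with }\mu(C)\ge 1/2
\end{align}
throughout the family. Talagrand posed it for the standard Gaussian measures. Song~\cite{Song} related that case to the representation of random vectors as sums of Gaussian vectors. Hua, Song and Tudose~\cite{HST} then solved it by showing that a random vector dominated in convex order by a standard Gaussian vector is a sum of three standard Gaussian vectors. See~\cite{Mazhar} for a constructive version.

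The next family to consider is that of log-concave measures, for which a version of the problem was raised in~\cite{Song}. The usual ways of extending Gaussian results do not apply directly. Transport maps do not commute with addition. Concentration inequalities, including the Kannan--Lov\'asz--Simonovits inequality~\cite{BKL}, show that most points are \emph{close} to a given set, whereas~\eqref{eq:problem} requires every point of~$C$ to \emph{equal} a sum of~$q$ points of~$A$.

Here we settle the problem for invariant matrix ensembles. We consider a log-concave random vector $Y=(Y_0,Y_1,\dots,Y_k)$, consisting of an $n\times m$ matrix and $k$ matrices of size $n\times n$, whose law is invariant under
\begin{align}\label{eq:action}
  u\cdot(y_0,y_1,\dots,y_k)=(uy_0,\,uy_1u^{T},\dots,\,uy_ku^{T}),\qquad u\in O(n).
\end{align}
Our main result (Theorem~\ref{thm:main}) implies that if $Y$ is symmetric, then~\eqref{eq:problem} holds with~$q$ depending only on upper bounds for $m/n$ and~$k$. No smoothness, uniform convexity or independence is assumed. We also prove~\eqref{eq:problem} for Haar measure on $O(n)$ and $U(n)$ with~$n$ large (Theorem~\ref{thm:haar}), although these measures are singular and carried by the extreme points of a convex body. To our knowledge, \eqref{eq:problem} was not known even for the unit ball of the operator norm or of the nuclear norm. We do not resolve the problem for arbitrary log-concave measures; Remark~\ref{rk:general} explains where our method stops.

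The Gaussian theorem of~\cite{HST} is an input to the proof. The work lies in showing that bounded sums and differences of~$A$ have positive measure, uniformly in the dimension, under suitable Gaussian laws. These laws can be nearly singular to that of~$Y$. Instead of comparing densities, we construct Gaussian matrices exactly, as differences of points on a single orbit of the group. Log-concavity then shows that boundedly many orbits account for all directions.

Matrix balls are a traditional test case for conjectures on log-concave measures. For the Schatten classes, see~\cite{KMP} on the slicing problem, \cite{GP} on concentration of mass and~\cite{RV} on thin-shell estimates. Those works use the joint density of the singular values. No such formula is needed here, which is what allows us to treat several noncommuting matrices as well as one-sided invariance.

Section~\ref{se:main} contains the statements and Section~\ref{se:proofs} the proofs. In Section~\ref{se:closing} we discuss the role of the hypotheses.

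\section{Main Results}\label{se:main}

All spaces are finite-dimensional and Euclidean, with norm $|\cdot|$ and closed unit ball~$B$. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm. For a nonempty set~$A$ we put
\[
  \Delta_q(A)=(A-A)^{(q)}.
\]
These sets are symmetric, contain the origin and increase with~$q$. Let $\cK$ be the collection of nonempty compact convex sets with $C=-C$, possibly with empty interior. For $C\in\cK$, let
\[
  \|x\|_C=\inf\{t>0:\,x\in tC\}\in[0,\infty].
\]
By convexity,
\begin{align}\label{eq:dilate}
  C\in\cK,\quad C\subseteq\Delta_q(A),\quad t\in\N\qquad\Longrightarrow\qquad tC\subseteq\Delta_{tq}(A).
\end{align}

A random vector is \emph{log-concave} if it has a log-concave density on some affine subspace, and \emph{isotropic} if it is centered with identity covariance. Given $n\ge1$ and $m,k\ge0$, we let $O(n)$ act on
\[
  V=\R^{n\times m}\oplus(\R^{n\times n})^k
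\]
by~\eqref{eq:action}. We fix $\kappa\in\N$ and $\delta\in(0,1)$.

\begin{assumption}\label{ass:main}
We have $m\le\kappa n$ and $k\le\kappa$. The random vector $Y\in V$ is log-concave, and $u\cdot Y$ has the same law as~$Y$ for all $u\in O(n)$.
\end{assumption}

\begin{remark}\label{rk:examples}
The law of $Y$ may be carried by a subspace. Moreover, $O(n)$ is a subgroup of the unitary and compact symplectic groups. Splitting entries into real components, we see that symmetric, complex, Hermitian and quaternionic matrices are all included. Thus Assumption~\ref{ass:main} covers
\begin{enumerate}[(a)]
\item the uniform law on the unit ball of any unitarily invariant norm, on self-adjoint matrices or on rectangular matrices of any shape (let $n$ be the longer side);
\item the Wishart and Jacobi ensembles whose densities are log-concave, and the uniform law on density matrices;
\item multi-matrix models with density proportional to $\exp(-\Phi(y_1,\dots,y_k))$, where $\Phi$ is convex, possibly infinite, and invariant under simultaneous conjugation;
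\item the uniform law on the set of contractions from an arbitrary normed space of dimension at most~$\kappa n$ into~$\ell_2^n$.
\end{enumerate}
In (a) and (b) one can take $\kappa=4$.
\end{remark}

\begin{theorem}[Log-concave ensembles]\label{thm:main}
There is $q=q(\kappa,\delta)\in\N$ with the following property. If $Y$ satisfies Assumption~\ref{ass:main} and $A\subseteq V$ is a Borel set with $\P(Y\in A)\ge\delta$, then there exists $C\in\cK$ such that
\[
  C\subseteq\Delta_q(A)\qquad\text{and}\qquad \E\|Y-\E Y\|_C\le1.
\]
\end{theorem}

\begin{theorem}[Haar measure]\label{thm:haar}
There are $q=q(\delta)$ and $n_0=n_0(\delta)$ with the following property. Let $n\ge n_0$ and let $U$ be Haar distributed on $O(n)$ or on $U(n)$. If $A$ is a Borel set of matrices with $\P(U\in A)\ge\delta$, then there exists $C\in\cK$ such that $C\subseteq\Delta_q(A)$ and $\E\|U\|_C\le1$.
\end{theorem}

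For symmetric laws the differences can be removed, which gives~\eqref{eq:problem}.

\begin{corollary}[Creating convexity]\label{co:convexity}
Let $\mu$ be the law of a vector~$Y$ that satisfies Assumption~\ref{ass:main} and has the same law as~$-Y$. Alternatively, let $\mu$ be Haar measure on $O(n)$ or $U(n)$ with $n\ge n_0(1/3)$. There is~$q$, depending only on~$\kappa$ in the first case and universal in the second, such that~\eqref{eq:problem} holds for all Borel sets~$A$.
\end{corollary}

\begin{proof}
The symmetric set $A'=A\cap(-A)$ has measure at least $1/3$. Let $C\subseteq\Delta_p(A')$ be provided by the corresponding theorem. Then $2C\subseteq\Delta_{2p}(A')\subseteq A^{(4p)}$ by~\eqref{eq:dilate}, and $\mu(2C)\ge1/2$ by Markov's inequality.
\end{proof}

\section{Proofs}\label{se:proofs}

We write $a\lesssim b$ if $a\le Lb$ for a constant $L$ depending only on $\kappa$ and~$\delta$. For a nonempty set~$A$ and a random vector~$Z$ in the same space, define
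\[
  N(A,Z)=\inf\big\{q\in\N:\ \text{there is $C\in\cK$ with $C\subseteq\Delta_q(A)$ and $\E\|Z\|_C\le1$}\big\}.
\]
Theorem~\ref{thm:main} states that $N(A,Y-\E Y)\lesssim1$. By inner regularity, we may replace a Borel set of probability~$\delta$ with a compact subset, at the cost of halving~$\delta$. We do so without changing the notation whenever compactness is convenient.

\begin{remark}[Proof idea]\label{rk:idea}
We first show that $N(A,G/\sqrt r)\lesssim1$ if $A\subseteq O(r)$ has Haar measure~$\delta$ and $G$ is a Gaussian matrix. Two differences suffice to produce a Gaussian block. The first takes us from the group to a Stiefel manifold of tall frames. In the second, there is enough room to prescribe the Gram matrix.

Applied to an orbit $O(r)y$, this controls a Gaussian matrix whose rows have covariance $y^Ty/r$. That covariance can be degenerate, but by log-concavity, boundedly many orbits give a nondegenerate sum. The conjugation action is reduced to left multiplication by passing to off-diagonal blocks, and a quantum expander provides boundedly many blocks that cover the traceless matrices. Only the $k$ traces remain, and these are handled by a pigeonhole argument.
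\end{remark}

Write $Z'\preceq Z$ if $\E\|Z'\|_C\le\E\|Z\|_C$ for all $C\in\cK$. By Jensen's inequality on the span of~$C$, this holds if $Z'$ is a conditional expectation of~$Z$. In particular, it holds for centered Gaussian vectors whose covariances are ordered. The following rules will be used throughout.

\begin{lemma}\label{le:rules}
\begin{enumerate}[(i)]
\item If $A'-A'\subseteq\Delta_p(A)$, then $N(A,Z)\le pN(A',Z)$.
\item If $T$ is linear, then $N(TA,TZ)\le N(A,Z)$.
\item If $Z'\preceq tZ$ with $t>0$, then $N(A,Z')\le\lceil t\rceil N(A,Z)$.
\item We have $N(A,Z_1+\dots+Z_J)\le J\sum_{j}N(A,Z_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $\Delta_q(A')\subseteq\Delta_{pq}(A)$. For (ii), use $\|Tx\|_{TC}\le\|x\|_C$. Part (iii) follows from~\eqref{eq:dilate}. If $C_j$ is a set that works for~$Z_j$, then $J(C_1+\dots+C_J)$ works for the sum, which gives~(iv).
\end{proof}

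We need two forms of the pigeonhole principle. The first is a quantitative version of Steinhaus' theorem.

\begin{lemma}\label{le:pigeon}
\begin{enumerate}[(i)]
\item Let $A\subseteq RB\subseteq\R^d$ have Lebesgue measure at least $v>0$. Then $B\subseteq\Delta_q(A)$ for some $q=q(d,R,v)$.
\item Among $J=\lceil2/\delta\rceil$ events of probability at least~$\delta$, there are two whose intersection has probability at least $\delta^2/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $J\in\N$ such that $Jv$ exceeds the volume of $(R+1)B$, and let $x\in B$. The sets $A+jx/J!$, $0\le j<J$, lie in $(R+1)B$, so two of them meet. Thus $jx/J!\in A-A$ for some $1\le j<J$, and $x\in\Delta_{J!/j}(A)\subseteq\Delta_{J!}(A)$.

(ii) Let $S$ count the events that occur. Then $\E S\ge J\delta\ge2$, so that
\[
  \E[S(S-1)]\ge(\E S)^2-\E S\ge J^2\delta^2/2.
\]
The left-hand side is a sum of fewer than $J^2$ probabilities of intersections.
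\end{proof}

\begin{corollary}\label{co:bounded}
Let $Y$ be isotropic and log-concave in $\R^d$, and let $\P(Y\in A)\ge\delta$. Then $N(A,Y)$ is bounded in terms of $d$ and~$\delta$.
\end{corollary}

\begin{proof}
For $R=\sqrt{2d/\delta}$ we have $\P(Y\in A\cap RB)\ge\delta/2$. The density of $Y$ is bounded by a constant depending only on~$d$; see~\cite[Theorem~5.14]{LV}. Hence Lemma~\ref{le:pigeon}(i) applies to $A\cap RB$. We conclude by~\eqref{eq:dilate} and $\E|Y|\le\sqrt d$.
\end{proof}

Next, we bring the Gaussian theorem into the form we need. Let $\gamma$ be the law of a standard Gaussian vector~$G$. We use two known results.
\begin{itemize}
\item If $\E f(X)\le\E f(G)$ for all convex~$f$, then $X$ has the law of $G_1+G_2+G_3$ for some standard Gaussian vectors $G_1,G_2,G_3$, not necessarily independent~\cite[Theorem~1.1]{HST}.
\item If $f$ is convex and Lipschitz, then $\P(f(G)\le\E f(G))\ge1/2$; see~\cite{Kwapien}.
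\end{itemize}
The passage from sums of vectors to sums of sets follows~\cite{Song,Mazhar}.

\begin{lemma}\label{le:gauss}
If $\gamma(A)\ge\delta$, then $N(A,G)\lesssim1$, uniformly in the dimension.
\end{lemma}

\begin{proof}
Let $A$ be compact and let $\theta$ be a unit vector. By Fubini's theorem, there is $w\perp\theta$ such that $\{t:\,w+t\theta\in A\}$ has one-dimensional Gaussian measure at least~$\delta$. The part of this set in a suitable interval, depending only on~$\delta$, has Lebesgue measure at least $\delta/2$. As $\theta$ is arbitrary, Lemma~\ref{le:pigeon}(i) with $d=1$ gives $B\subseteq\Delta_p(A)$ with $p\lesssim1$. By Gaussian isoperimetry, there is an integer $t\lesssim1$ such that $D=A+tB$ satisfies $\gamma(D)\ge3/4$.

Choose $R$ with $\gamma(RB)\ge3/4$ and consider the compact set
\[
  F=\{x\in RB:\,\dist(x,D^{(3)})\ge1\}.
\]
We claim that $RB\setminus F$ contains a compact convex set $K$ with $\gamma(K)\ge1/4$. We may assume that $F\neq\emptyset$. A sum of three standard Gaussian vectors lies in $D^{(3)}$ with probability at least $1/4$. Hence no probability measure~$\nu$ on~$F$ is dominated by~$\gamma$ in convex order. That is, for each such $\nu$ there is a convex Lipschitz function $f$ with $\int f\,d\nu>\int f\,d\gamma$. These functions form a convex cone, and the measures~$\nu$ form a weakly compact convex set. The minimax theorem~\cite{Fan} therefore yields a single convex Lipschitz~$f$ with $\min_Ff>\int f\,d\gamma$. The set $K=\{f\le\int f\,d\gamma\}\cap RB$ proves the claim.

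As $K\subseteq D^{(3)}+B$, the set $C=(K-K)/2\in\cK$ satisfies
\[
  C\subseteq K-K\subseteq\Delta_3(A)+(6t+2)B\subseteq\Delta_{3+(6t+2)p}(A).
\]
Since $\gamma$ is symmetric and log-concave, $\gamma(C)\ge1/4$. Thus $C$ lies in no symmetric slab of half-width less than $1/4$, so $\|\cdot\|_C$ is $4$-Lipschitz. By the Gaussian Poincar\'e inequality, $\|G\|_C$ has variance at most~$16$. Chebyshev's inequality and $\P(\|G\|_C\le1)\ge1/4$ now give $\E\|G\|_C\le9$. It remains to apply~\eqref{eq:dilate}.
\end{proof}

In the next two lemmas, $U$ is Haar distributed on $O(r)$ or $U(r)$, and $G_r$ is a standard Gaussian vector in the corresponding real Euclidean space $\R^{r\times r}$ or $\C^{r\times r}$. In both cases $\E\|G_r\|_{\op}\le4\sqrt r$. We recall a consequence of the polar decomposition: if $U$ is independent of a square random matrix~$X$, then $UX$ has the same law as $U(X^*X)^{1/2}$.

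The following lemma is the main step. Its second part is a variant of the usual dilation of a contraction to an isometry.

\begin{lemma}\label{le:haar}
There is $r_0(\delta)$ such that $N(A,G_r/\sqrt r)\lesssim1$ whenever $r\ge r_0(\delta)$ and $\P(U\in A)\ge\delta$.
\end{lemma}

\begin{proof}
Let $A$ be compact. Put
\[
  J_1=\lceil2/\delta\rceil,\qquad \delta_1=\delta^2/2,\qquad J_2=\lceil2/\delta_1\rceil,\qquad \delta_2=\delta_1^2/2,
\]
and suppose that $r\ge4(J_2+1)$. Let $s$ be the largest even integer with $(J_2+1)s\le r$, so that $s\ge r/(2J_2+2)$. Let $P$ be the projection onto a coordinate subspace~$F$ of dimension~$s$. We show that
\begin{align}\label{eq:block}
  N(A,G_rP/\sqrt r)\lesssim1.
\end{align}
This suffices by Lemma~\ref{le:rules}(iii) and (iv), as the columns of $G_r$ can be split into boundedly many groups of at most~$s$ columns.

\emph{Step 1.} In the real case, identify $F$ with $\C^{s/2}$. For $1\le j\le J_1$, let $R_j$ be the rotation by the angle $2\pi j/J_1$ on~$F$ and the identity on~$F^\perp$. Each $UR_j$ is Haar distributed. By Lemma~\ref{le:pigeon}(ii), there are $i\ne j$ with
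\[
  \P(UR_i\in A,\ UR_j\in A)\ge\delta_1.
\]
We have $R_i-R_j=\lambda RP$, where $R$ is another element of the group and $4/J_1\le\lambda\le2$. Let $A_1$ be the compact set of all $uRP$, where $u$ ranges over the group elements with $uR_i,uR_j\in A$. Then
\begin{align}\label{eq:stiefel}
  \lambda A_1\subseteq A-A,\qquad \P(UP\in A_1)\ge\delta_1.
\end{align}

\emph{Step 2.} Take $U$ independent of~$G_r$ and put $S=(PG_r^*G_rP)^{1/2}$, so that $US$ has the law of $G_rP$. Let $L=8/\delta_2$. Define $T=S/(L\sqrt r)$ if $\|S\|_{\op}\le L\sqrt r$, and $T=0$ otherwise. The second case has probability at most $\delta_2/2$. In both cases $0\le T\le P$.

Since $(J_2+1)s\le r$, there are $r\times r$ matrices $e_0,\dots,e_{J_2}$ with $e_j^*e_j=P$ and mutually orthogonal ranges. Define
\[
  W_j=U\big(e_0(P-T^2)^{1/2}+e_jT\big),\qquad 1\le j\le J_2.
\]
The matrix $w$ in parentheses satisfies $w^*w=P$ and is independent of~$U$. Hence each $W_j$ has the law of~$UP$. By~\eqref{eq:stiefel} and Lemma~\ref{le:pigeon}(ii), there are $i\ne j$ such that $W_i-W_j\in A_1-A_1$ with probability at least~$\delta_2$. On the other hand, $W_i-W_j=U(e_i-e_j)T$ has the law of $\sqrt2\,UT$. Therefore
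\[
  \P\Big(\frac{\sqrt2\,\lambda}{L\sqrt r}\,G_rP\in\lambda(A_1-A_1)\Big)\ge\frac{\delta_2}{2}.
\]
Here $G_rP$ is a standard Gaussian vector in the space of matrices vanishing on~$F^\perp$, and $\lambda(A_1-A_1)\subseteq\Delta_2(A)$. Lemmas~\ref{le:gauss} and~\ref{le:rules} yield~\eqref{eq:block}.
\end{proof}

The comparison in the opposite direction is classical~\cite{MP}; we include the short argument.

\begin{lemma}\label{le:MP}
There are $\alpha\ge1/8$ and a coupling of $U$ and $G_r$ with $\E[G_r\,|\,U]=\alpha\sqrt r\,U$.
\end{lemma}

\begin{proof}
Write $G_r=US$ with $S=(G_r^*G_r)^{1/2}$ independent of~$U$. The law of $S$ is invariant under conjugation, so $\E S=\alpha\sqrt r\,I$ for some $\alpha>0$. Since $|G_r|^2\le\|G_r\|_{\op}\tr S$, the Cauchy--Schwarz inequality gives
\[
  r^2/2\le(\E|G_r|)^2\le\E\|G_r\|_{\op}\;\E\tr S\le4\alpha r^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:haar}]
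Lemma~\ref{le:MP} shows that $U\preceq8G_n/\sqrt n$. The theorem follows from Lemmas~\ref{le:haar} and~\ref{le:rules}(iii), whose constants do not involve~$\kappa$.
\end{proof}

From now on the matrices are real. We call a random matrix $X\in\R^{r\times M}$ \emph{left-invariant} if $uX$ has the same law as~$X$ for all $u\in O(r)$. Such a matrix is symmetric in law. Its covariance is understood as that of a vector in~$\R^{rM}$.

\begin{lemma}\label{le:radial}
Let $1\le M\le\kappa r$. Let $X\in\R^{r\times M}$ be left-invariant and log-concave, with covariance at most the identity, and let $G$ be standard Gaussian in $\R^{r\times M}$. Then
\begin{align}\label{eq:dominated}
  \E\|X\|_{\op}\le30\kappa\sqrt r\qquad\text{and}\qquad X\preceq240\kappa\,G.
\end{align}
If $X$ is isotropic, then for every unit vector $\theta\in\R^M$ and $\eta>0$,
\begin{align}\label{eq:smallball}
  \P(|X\theta|\le\eta\sqrt r)\le(4\eta)^r.
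\end{align}
\end{lemma}

\begin{proof}
Fix a unit vector~$\theta$. Then $X\theta$ is rotation invariant and log-concave in~$\R^r$, with $\E|X\theta|^2\le r$. Unless it vanishes, it has a density $h(|\cdot|)$ where $h$ is log-concave and nonincreasing. By~\cite{Borell}, the function
\[
  \phi(p)=\frac1{\Gamma(p)}\int_0^\infty t^{p-1}h(t)\,dt
\]
is log-concave on $(0,\infty)$. Moreover, $\phi(0+)=h(0)$ and
\[
  \E|X\theta|^p=\frac{\Gamma(r+p)}{\Gamma(r)}\,\frac{\phi(r+p)}{\phi(r)}.
\]
Taking $p=2$ gives $\phi(r+2)/\phi(r)\le1/(r+1)$, with equality in the isotropic case. For integers $p\ge2$, log-concavity of $\phi$ then implies
\[
  (\E|X\theta|^p)^{1/p}\le(r+p)/\sqrt r.
\]
We use this with $p=M+1$ on a $\frac12$-net of the unit sphere of cardinality at most~$5^M$. As $\|X\|_{\op}$ is at most twice the maximum of $|X\theta|$ over the net,
\[
  \E\|X\|_{\op}\le10(r+M+1)/\sqrt r\le30\kappa\sqrt r.
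\]

For a fixed $x\in\R^{r\times M}$, the rows of $G_rx$ are independent Gaussian vectors with covariance $x^Tx\le\|x\|_{\op}^2I$. By Lemma~\ref{le:MP},
\[
  Ux\preceq\frac{8}{\sqrt r}\,G_rx\preceq\frac{8\|x\|_{\op}}{\sqrt r}\,G.
\]
Integrating over the law of~$X$ and using left-invariance completes the proof of~\eqref{eq:dominated}.

In the isotropic case, log-concavity of $\phi$ gives
\[
  h(0)\le\phi(r)\big(\phi(r)/\phi(r+2)\big)^{r/2}=\phi(r)(r+1)^{r/2}.
\]
Consequently,
\[
  \P(|X\theta|\le\eta\sqrt r)\le\frac{h(0)(\eta\sqrt r)^r}{r!\,\phi(r)}\le\frac{\eta^r(r(r+1))^{r/2}}{r!}\le(\sqrt2\,e\eta)^r\le(4\eta)^r.\qedhere
\]
\end{proof}

We now combine several orbits. It will be important that the next lemma allows for an additional component on which the group acts trivially.

\begin{lemma}\label{le:orbits}
Let $1\le M\le\kappa r$ and $r\ge r_0(\delta/2)$. Let $(X,Z)$ be a random vector in $\R^{r\times M}\oplus\R^d$, where $d\ge0$ is arbitrary. Suppose that $X$ is isotropic and log-concave and that $(uX,Z)$ has the same law as $(X,Z)$ for all $u\in O(r)$. If $\P((X,Z)\in A)\ge\delta$, then
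\[
  N\big(A,(G,0)\big)\lesssim1,
\]
where $G$ is standard Gaussian in $\R^{r\times M}$.
\end{lemma}

\begin{proof}
Put $A_{x,z}=\{u\in O(r):\,(ux,z)\in A\}$. By invariance, the Haar measure of $A_{X,Z}$ has mean at least~$\delta$. It is therefore at least $\delta/2$ with probability at least~$\delta/2$. Let $\Omega$ be the event that this happens and that $\|X\|_{\op}\le L\sqrt r$, where $L=120\kappa/\delta$. By~\eqref{eq:dominated}, $\P(\Omega)\ge\delta/4$.

Sample $2\kappa$ independent points $(x_j,z_j)$ from the law of $(X,Z)$ given~$\Omega$, and let $\eta=\delta^2/(2000L)$. By~\eqref{eq:smallball}, each unit vector $\theta$ satisfies
\[
  \P\big(\max\nolimits_j|x_j\theta|\le\eta\sqrt r\big)\le(16\eta/\delta)^{2\kappa r}.
\]
The unit sphere of $\R^M$ has an $\eta/(2L)$-net with at most $(6L/\eta)^{\kappa r}$ points. The union bound over this net is $(1536L\eta/\delta^2)^{\kappa r}<1$. We can thus fix the points $(x_j,z_j)$ such that $\max_j|x_j\theta|>\eta\sqrt r$ on the net. As $\|x_j\|_{\op}\le L\sqrt r$, the maximum exceeds $\eta\sqrt r/2$ on the whole sphere, and hence
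\begin{align}\label{eq:span}
  \frac1r\sum_jx_j^Tx_j\ge\frac{\eta^2}{4}\,I.
\end{align}

The linear map $u\mapsto(ux_j,0)$ sends $A_{x_j,z_j}$ into $A-(0,z_j)$. By Lemmas~\ref{le:haar} and~\ref{le:rules},
\[
  N\big(A,(G_rx_j/\sqrt r,0)\big)\lesssim1\qquad\text{for each }j.
\]
Add these $2\kappa$ random vectors, using independent copies of~$G_r$. The sum is a Gaussian matrix whose rows are independent, with covariance given by the left-hand side of~\eqref{eq:span}. We conclude by Lemma~\ref{le:rules}(iii) and~(iv).
\end{proof}

We turn to the conjugation action. For an orthogonal projection $P$ on $\R^n$ and $x\in\R^{n\times n}$, let
\[
  \Pi_Px=Px(I-P)+(I-P)xP.
\]
Then $\Pi_P$ is an orthogonal projection whose range consists of traceless matrices, and $|\Pi_Px|=|[P,x]|$. We need the existence of quantum expanders, in the following form due to Hastings~\cite{Hastings}. There are universal constants $D\in\N$ and $c_0>0$ such that for all sufficiently large~$\ell$, some $u_1,\dots,u_D\in U(\ell)$ satisfy
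\begin{align}\label{eq:hastings}
  \sum_j|[u_j,z]|^2\ge c_0|z|^2\qquad\text{for all traceless }z\in\C^{\ell\times\ell}.
\end{align}

\begin{lemma}\label{le:expander}
There are universal constants $J\in\N$ and $c>0$ such that for all sufficiently large~$n$, there exist orthogonal projections $P_1,\dots,P_J$ on~$\R^n$ of rank $s=2\lfloor n/4\rfloor$ with
\[
  \sum_j|\Pi_{P_j}x|^2\ge c|x|^2\qquad\text{for all traceless }x\in\R^{n\times n}.
\]
\end{lemma}

\begin{proof}
All implicit constants in this proof are universal. Take $\ell=s/2$ and identify $\C^\ell$ with~$\R^s$. Let $\mathcal O\subseteq O(s)$ consist of the identity, the matrices $u_j$ from~\eqref{eq:hastings}, multiplication by the imaginary unit, and complex conjugation. Suppose that $z\in\R^{s\times s}$ satisfies $|[o,z]|\le\varepsilon$ for all $o\in\mathcal O$. The commutator with the imaginary unit shows that $z$ is within $O(\varepsilon)$ of its complex-linear part. By~\eqref{eq:hastings}, it is then within $O(\varepsilon)$ of a complex multiple of the identity. The commutator with complex conjugation shows that the multiple can be taken real.

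On $\R^{2s}$, consider the matrices
\[
  \begin{pmatrix}I&0\\0&-I\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&o\\o^T&0\end{pmatrix},\quad o\in\mathcal O.
\]
Each is of the form $2P-I$ for a projection $P$ of rank~$s$. Suppose that the commutators of $x\in\R^{2s\times2s}$ with these matrices have norm $O(\varepsilon)$. The first matrix and the choice $o=I$ show that $x$ is within $O(\varepsilon)$ of some $\diag(z,z)$. The other choices give $|[o,z]|=O(\varepsilon)$ for all $o\in\mathcal O$. Thus $x$ is within $O(\varepsilon)$ of a multiple of the identity.

Finally, $0\le n-2s\le3$. Let $I_1,I_2,I_3$ be the complements in $\{1,\dots,n\}$ of three disjoint sets of size $n-2s$, so that every pair of indices lies in some~$I_a$. Place the above projections on each $\R^{I_a}$ and extend them by zero. This defines $P_1,\dots,P_J$. Let $x\in\R^{n\times n}$ and $\varepsilon=\max_j|[P_j,x]|$. By the previous paragraph, the $I_a\times I_a$ submatrix of~$x$ is within $O(\varepsilon)$ of $t_aI$ for some $t_a\in\R$. For $n\ge18$, the three sets share at least $n/2$ indices, whence $\sqrt n\,|t_a-t_b|=O(\varepsilon)$. It follows that $|x-t_1I|=O(\varepsilon)$. If $x$ is traceless, then $|x|\le|x-t_1I|$.
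\end{proof}

Let $V^\circ\subseteq V$ be the subspace of all $(0,x_1,\dots,x_k)$ with $x_1,\dots,x_k$ traceless. We let $\Pi_P$ act on $V^\circ$ componentwise.

\begin{lemma}\label{le:conjugation}
Let $Y$ be isotropic and satisfy Assumption~\ref{ass:main}, and let $Y^\circ$ be its orthogonal projection onto~$V^\circ$. If $\P(Y\in A)\ge\delta$ and $n$ exceeds a constant depending only on~$\delta$, then $N(A,Y^\circ)\lesssim1$.
\end{lemma}

\begin{proof}
We may assume that $k\ge1$ and that $A$ is compact. Let $G^\circ$ be standard Gaussian in~$V^\circ$. Take $s$, $J$, $c$ and $P_1,\dots,P_J$ from Lemma~\ref{le:expander}, and put $r=n-s$. Then $r\ge n/2\ge s$.

Given a projection $P$ of rank~$s$, choose an orthonormal basis whose first $r$ vectors span $\ker P$, and write each $x_a$ in the corresponding blocks $x_a^{11},x_a^{12},x_a^{21},x_a^{22}$. Placing the blocks $x_a^{12}$ and $(x_a^{21})^T$, $1\le a\le k$, side by side defines an isometry
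\begin{align}\label{eq:identify}
  \Pi_PV^\circ\cong\R^{r\times M},\qquad M=2ks\le2\kappa r.
\end{align}
Under~\eqref{eq:identify}, the subgroup $H=\{\diag(u,I):\,u\in O(r)\}$ acts by left multiplication. We will apply Lemmas~\ref{le:radial} and~\ref{le:orbits} with $2\kappa$ in place of~$\kappa$.

\emph{Step 1.} We show that $N(A,\Pi_PG^\circ)\lesssim1$. Let $J_1=\lceil2/\delta\rceil$. For $1\le j\le J_1$, let $\rho_j$ be the rotation of $\R^s\cong\C^{s/2}$ by the angle $2\pi j/J_1$, and let $R_j=\diag(I,\rho_j)$. By Lemma~\ref{le:pigeon}(ii), there are $i\ne j$ such that
\[
  Y'=R_i\cdot Y-R_j\cdot Y\qquad\text{satisfies}\qquad\P(Y'\in A-A)\ge\delta^2/2.
\]
As $H$ commutes with $R_i$ and $R_j$, the law of $Y'$ is $H$-invariant. The components of $Y'$ are of three kinds:
\begin{itemize}
\item The first $r$ rows of $Y_0'$ and the blocks $(Y_a')^{11}$ vanish.
\item The last $s$ rows of $Y_0'$ and the blocks $(Y_a')^{22}$ are fixed by~$H$.
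\item The remaining blocks, arranged as in~\eqref{eq:identify}, are the blocks $Y_a^{12}$ and $(Y_a^{21})^T$ multiplied on the right by $(\rho_i-\rho_j)^T$.
\end{itemize}
The matrix $\rho_i-\rho_j$ is $\lambda$ times an orthogonal matrix, with $4/J_1\le\lambda\le2$. Hence the blocks of the third kind form $\lambda$ times an isotropic log-concave matrix. Lemma~\ref{le:orbits} thus applies to the vector $Y'/\lambda$ and the set $(A-A)/\lambda$, and the claim follows by Lemma~\ref{le:rules}.

\emph{Step 2.} A sum of independent copies of $\Pi_{P_1}G^\circ,\dots,\Pi_{P_J}G^\circ$ has covariance $\sum_j\Pi_{P_j}\ge cI$ on~$V^\circ$. By Step~1 and Lemma~\ref{le:rules},
\begin{align}\label{eq:Gcirc}
  N(A,G^\circ)\lesssim1.
\end{align}

\emph{Step 3.} It remains to compare $Y^\circ$ with~$G^\circ$. Let $\sigma$ be the invariant probability measure on the projections of rank~$s$, and define $T=\int\Pi_P\,\sigma(dP)$ on~$V^\circ$. This operator commutes with the action of~$O(n)$. Averaging the inequality $\sum_j\Pi_{P_j}\ge cI$ over the group gives $T\ge(c/J)I$. Therefore $X=(c/J)T^{-1}Y^\circ$ is log-concave and $O(n)$-invariant, with covariance at most the identity.

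For each~$P$, the vector $\Pi_PX$ is left-invariant under the identification~\eqref{eq:identify}. By~\eqref{eq:dominated},
\[
  \Pi_PX\preceq480\kappa\,\Pi_PG^\circ\preceq480\kappa\,G^\circ.
\]
Since $Y^\circ=(J/c)\int\Pi_PX\,\sigma(dP)$, Jensen's inequality gives $Y^\circ\preceq(480\kappa J/c)\,G^\circ$. Together with~\eqref{eq:Gcirc}, this proves the lemma.
\end{proof}

Our last lemma allows us to discard a component once it is under control. No independence between the components is required.

\begin{lemma}\label{le:extension}
Let $(X,Z)$ be a random vector in $V_1\oplus V_2$ and let $A$ be compact, with $\P((X,Z)\in A)\ge\delta$ and $N(A,(X,0))\le p$. Put $t=\lceil2/\delta\rceil$. There is a compact set $A_2\subseteq V_2$ with $\P(Z\in A_2)\ge\delta/2$ and
\[
  N\big(A,(X,Z)\big)\le2p+2(1+2tp)\,N(A_2,Z).
\]
\end{lemma}

\begin{proof}
Choose $C\in\cK$ with $C\subseteq\Delta_p(A)$ and $\E\|(X,0)\|_C\le1$. By Markov's inequality, the compact set $A'=\{(x,z)\in A:\,(x,0)\in tC\}$ has probability at least~$\delta/2$. Let $A_2$ be its projection onto~$V_2$. Then
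\[
  \{0\}\times(A_2-A_2)\subseteq(A'-A')+2tC\subseteq\Delta_{1+2tp}(A).
\]
Hence $N(A,(0,Z))\le(1+2tp)N(A_2,Z)$, and we conclude by Lemma~\ref{le:rules}(iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first reduce to the isotropic case. The mean of $Y$ is fixed by $O(n)$, and its covariance~$\Sigma$ commutes with the action. Let
\[
  \tilde Y=\Sigma^{-1/2}(Y-\E Y)+G',
\]
where the inverse is taken on the range of~$\Sigma$ and $G'$ is an independent standard Gaussian vector in $\ker\Sigma$. Then $\tilde Y$ is isotropic, satisfies Assumption~\ref{ass:main}, and $\Sigma^{1/2}\tilde Y=Y-\E Y$. The set $\tilde A=\{v:\,\E Y+\Sigma^{1/2}v\in A\}$ satisfies $\P(\tilde Y\in\tilde A)\ge\delta$, and $N(A,Y-\E Y)\le N(\tilde A,\tilde Y)$ by Lemma~\ref{le:rules}. We may thus assume that $Y$ is isotropic and, as before, that $A$ is compact.

Since $\dim V\le2\kappa n^2$, Corollary~\ref{co:bounded} settles the case where $n$ is below any given threshold depending on~$\delta$. Let $n$ be large. Decompose
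\[
  V\cong V^\circ\oplus\R^{n\times m}\oplus\R^k,\qquad Y=(Y^\circ,Y_0,\tau),\qquad \tau=n^{-1/2}(\tr Y_1,\dots,\tr Y_k).
\]
We remove the three components in turn, skipping any that has dimension zero.

By Lemmas~\ref{le:conjugation} and~\ref{le:extension}, there is a compact set $A_2$ with $\P((Y_0,\tau)\in A_2)\ge\delta/2$ and
\[
  N(A,Y)\lesssim N\big(A_2,(Y_0,\tau)\big).
\]
The group $O(n)$ acts on $Y_0$ by left multiplication and fixes~$\tau$. Lemma~\ref{le:orbits} and~\eqref{eq:dominated} therefore give $N(A_2,(Y_0,0))\lesssim1$. A second application of Lemma~\ref{le:extension} yields a compact set $A_3$ with $\P(\tau\in A_3)\ge\delta/4$ and
\[
  N\big(A_2,(Y_0,\tau)\big)\lesssim N(A_3,\tau).
\]
Finally, $\tau$ is isotropic and log-concave in dimension $k\le\kappa$, so $N(A_3,\tau)\lesssim1$ by Corollary~\ref{co:bounded}.
\end{proof}

\section{Closing Remarks}\label{se:closing}

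In view of Theorem~\ref{thm:haar}, one may wonder whether invariance alone implies the conclusion of Theorem~\ref{thm:main}. It does not, even for two-sided invariance.

\begin{example}\label{ex:rank}
Let $Y=UPU'$, where $U,U'$ are independent Haar matrices in $O(n)$ and $P$ is a projection of rank $\rho\ge1$. Let $A$ be the support of~$Y$, which spans $\R^{n\times n}$. If $C\in\cK$ and $\E\|Y\|_C<\infty$, then $C$ also spans $\R^{n\times n}$. It thus has nonempty interior and contains an invertible matrix. On the other hand, every matrix in $\Delta_q(A)$ has rank at most $2q\rho$. The inclusion $C\subseteq\Delta_q(A)$ therefore forces $q\ge n/(2\rho)$.
\end{example}

\begin{remark}\label{rk:general}
We do not know whether the constant in Theorem~\ref{thm:main} can be chosen independently of~$\kappa$. For $n=1$ and $k=0$, invariance only says that $Y$ is symmetric, so this question contains the convexity problem for all symmetric log-concave measures. A positive answer cannot come from comparison with the Gaussian vector of the same covariance. Indeed, if $A=[-1,1]^m$ and $G$ is standard Gaussian in~$\R^m$, then $N(A,G)\ge\frac12\E\|G\|_\infty$, which is of order $\sqrt{\log m}$.
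\end{remark}

\end{document}
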